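\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{protocol}{Protocol}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\plu}{plu}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\soc}{sc}
\DeclareMathOperator{\fav}{top}

\title{A Short Proof of the Metric Distortion Bound\\ for Approval Voting Given Plurality Polls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $k$-plurality approval, voters see a poll of first choices and go down their rankings, approving candidates until these account for a $k$ fraction of the poll. Frank and Peters proved that the resulting approval winners have metric distortion at most $\max\bigl(\frac{2-k}{k},\frac{3-k}{1-k}\bigr)$, which equals $2+\sqrt5$ for the best $k$. Their proof constructs a fractional assignment between voters by means of Hall's Theorem. We give a one-page proof of the same theorem that uses only counting and the triangle inequality. The argument also covers noisy polls, and it determines the exact distortion of fallback bargaining for a fixed number of voters.
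\end{abstract}

\section{Introduction}

Metric distortion measures how much a voting rule loses by seeing rankings instead of costs \citep{ABE18}. Voters and candidates are points of an unknown metric space, voters rank closer candidates higher, and the total distance to the winner is compared with the total distance to the best candidate. For approval voting, the loss depends on where voters draw the line between approved and disapproved candidates.

\citet{FP26} proposed drawing this line with the help of a \emph{plurality poll}. In their \emph{$k$-plurality approval} protocol, a voter stops approving once her ballot contains the favorites of a $k$ fraction of the electorate. Their main theorem bounds the distortion of every winner by $\max\bigl(\frac{2-k}{k},\frac{3-k}{1-k}\bigr)$. The proof takes eight lemmas. It sorts the voters into four classes, establishes domination relations between the classes, and turns a fractional assignment with five properties into a distortion bound. The assignment is then obtained by checking Hall's condition in four cases. In this paper, we show that no assignment is needed.

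\subsection{Our Contribution}

We prove the theorem of Frank and Peters from first principles, for every $k\in(0,1)$, every number $n$ of voters, and every tied winner (Theorem~\ref{thm:main}). To compare a winner $a$ with a rival $b$, we look at a single voter: among those who approve $a$, the one who would gain most from switching to $b$. Her gain splits the distance between $a$ and $b$ into two nonnegative parts $x$ and $y$, and the social costs satisfy
\[
\soc(a)-\soc(b)\le n\bigl(x+(1-k)y\bigr)
\qquad\text{and}\qquad
2\soc(b)\ge n\bigl((1-k)x+ky\bigr).
\]
Comparing the coefficients of $x$ gives the term $\frac{3-k}{1-k}$, and comparing those of $y$ gives the term $\frac{2-k}{k}$. The complete proof is Section~\ref{sec:upper}.

The remaining sections are not needed for this proof. They show that a few more lines recover the bounds of Frank and Peters for fallback bargaining and for noisy polls. For fallback bargaining we get a slightly sharper bound, which meets their lower bound exactly (Theorem~\ref{thm:fallback}). For sampled polls we find that, if the metric is fixed in advance, the sample size need not depend on the size of the election (Theorem~\ref{thm:sample}).

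\subsection{Related Work}

Distortion goes back to \citet{PR06}, and its metric version to \citet{ABE18}. The optimal value for deterministic rules is $3$ \citep{ABE18,GHS20,KK22}. \citet{PS19} studied approval voting with distance thresholds, and \citet{CCW26} recently gave a different two-round protocol, based on rankings, with distortion $3$.

The closest work is that of \citet{FP26}, whose proof is the only earlier one we know for this theorem. We keep its elementary observations about ballots, and prove them again below: the averaging argument in Lemma~\ref{lem:size}, and the use of the candidates that an approver of $a$ ranks weakly below $a$ in Lemma~\ref{lem:far} (their Lemmas~1, 2, 4, and~5).

The shape of our two inequalities comes from the analysis of the weighted uncovered set by \citet[Lemma~3.7 of the arXiv version]{MW19}. There, an intermediate candidate $c$ is given, with many voters preferring $a$ to $c$ and many preferring $c$ to $b$. The distance $d(a,b)$ is split into $d(b,c)$ and the remainder, and the two groups yield a lower bound on $\soc(b)$ of the same form as ours. See \citet{Kem20} for another proof of their bound. Estimating a voter's gain by the distance from $b$ to a candidate she ranks below $a$ is due to \citet{ABE18}, and it also underlies the biased metrics of \citet{CR22}.

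We add two steps to these ideas. First, the protocol supplies no intermediate candidate, so we let an extremal voter define the split. Second, the voters who do not approve $b$ can be too few to form the second group. The last case of Lemma~\ref{lem:lower} makes up for this shortfall.

\section{Preliminaries and Notation}

An election has a set $N$ of $n$ voters and a set $C$ of $m$ candidates. Voter $i$ has a strict ranking $\succ_i$ of $C$, and $c\succsim_i c'$ means that $c\succ_i c'$ or $c=c'$. Her favorite is $\fav(i)$, and $\rank(i,c)$ is the position of $c$ in her ranking, starting from $1$. A \emph{prefix} of her ranking is the set of its first $r$ candidates, for some $r\ge0$. For $S\subseteq C$, let $\plu(S)$ count the voters whose favorite lies in $S$, and put $\plu(c)=\plu(\{c\})$.

A pseudo-metric $d$ on $N\cup C$ is \emph{consistent} if $d(i,c)\le d(i,c')$ whenever $c\succsim_i c'$. The \emph{social cost} of $c$ is $\soc(c)=\sum_{i\in N}d(i,c)$. A candidate $a$ has \emph{distortion} at most $D$ if $\soc(a)\le D\cdot\soc(b)$ for every consistent $d$ and every $b\in C$. The distortion of a rule is the least such bound that holds for all its winners in all elections.

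We write $[E]$ for the number that is $1$ if the statement $E$ holds and $0$ otherwise.

\section{Distortion Bounds for \texorpdfstring{$k$}{k}-Plurality Approval}

We first recall the protocol of \citet{FP26}.

\begin{protocol}[$k$-Plurality Approval]
Let $k\in(0,1)$. The ballot $A_i$ of voter $i$ is the shortest prefix of her ranking with $\plu(A_i)\ge kn$. The winners are the candidates that appear on the most ballots.
\end{protocol}

\subsection{Distortion Upper Bound}\label{sec:upper}

Fix a winner $a$, a candidate $b$, and a consistent pseudo-metric $d$. Let
\[
P=\{i\in N: a\in A_i\}\qquad\text{and}\qquad Q=\{i\in N: b\notin A_i\}.
\]

\begin{lemma}\label{lem:size}
We have $|P|\ge kn$ and $|P|+|Q|\ge n$.
\end{lemma}
\begin{proof}
No candidate appears on more than $|P|$ ballots. Hence $kn^2\le\sum_{i}\plu(A_i)\le|P|\sum_c\plu(c)=|P|\,n$. For the candidate $b$, the same fact reads $n-|Q|\le|P|$.
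\end{proof}

Choose $v\in P$ maximizing $d(v,a)-d(v,b)$, and set
\[
x=\max\bigl(0,\ d(v,a)-d(v,b)\bigr),\qquad y=d(a,b)-x .
\]
By the triangle inequality and the choice of $v$, we have $x,y\ge0$ and
\begin{equation}\label{eq:gain}
d(i,a)-d(i,b)\le
\begin{cases}
x&\text{if } i\in P,\\
x+y&\text{if } i\notin P.
\end{cases}
\end{equation}
It remains to show that $b$ is expensive when $x$ or $y$ is large. Let $F=\{i\in N: 2d(i,b)\ge x\}$ be the set of voters who are far from $b$.

\begin{lemma}\label{lem:far}
We have $Q\subseteq F$ and $|F|\ge(1-k)n$.
\end{lemma}
\begin{proof}
Let $L=\{c\in C: a\succsim_v c\}$. A voter $i$ with $c\succsim_i b$ for some $c\in L$ belongs to $F$, because
\begin{equation}\label{eq:far}
d(v,a)-d(v,b)\le d(v,c)-d(v,b)\le d(b,c)\le d(i,b)+d(i,c)\le 2d(i,b).
\end{equation}
Since $v$ approves $a$, the prefix $C\setminus L$ of her ranking is shorter than her ballot, so $\plu(C\setminus L)<kn$. Thus more than $(1-k)n$ voters have their favorite in $L$, and they all belong to $F$. Also, no ballot fits inside $C\setminus L$. So each $i\in Q$ approves some $c\in L$, prefers it to $b$, and belongs to $F$.
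\end{proof}

\begin{lemma}\label{lem:lower}
We have $2\soc(b)\ge n\bigl((1-k)x+ky\bigr)$.
\end{lemma}
\begin{proof}
Every voter $i$ satisfies
\begin{equation}\label{eq:point}
2d(i,b)\ge y\,[i\in P]+x\,[i\in Q].
\end{equation}
For $i\notin P$ this follows from $Q\subseteq F$. For $i\in P$ we have $x+y=d(a,b)\le 2d(i,b)+\bigl(d(i,a)-d(i,b)\bigr)$. The last difference is at most $x$ by \eqref{eq:gain}, and it is at most $0$ if also $i\in Q$, since then $a\succ_i b$.

Now sum \eqref{eq:point} over all voters and use Lemmas~\ref{lem:size} and~\ref{lem:far}. If $y\ge x$, then
\[
2\soc(b)\ge y|P|+x|Q|\ge xn+(y-x)|P|\ge xn+(y-x)kn .
\]
If $x>y$, then \eqref{eq:point} has slack at least $x-y$ for each $i\in F\setminus Q$, as its left side is at least $x$ and its right side is at most $y$. Therefore
\begin{align*}
2\soc(b)&\ge y|P|+x|Q|+(x-y)\bigl(|F|-|Q|\bigr)\\
&=y\bigl(|P|+|Q|\bigr)+(x-y)|F|\ \ge\ yn+(x-y)(1-k)n .
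\end{align*}
Both bounds equal $n\bigl((1-k)x+ky\bigr)$.
\end{proof}

\begin{theorem}[{\citealp[Theorem~2]{FP26}}]\label{thm:main}
Let $k\in(0,1)$. All winners of $k$-plurality approval have distortion at most $\max\bigl(\frac{2-k}{k},\frac{3-k}{1-k}\bigr)$.
\end{theorem}
\begin{proof}
Let $\lambda=\max\bigl(\frac{1-k}{k},\frac1{1-k}\bigr)$. Summing \eqref{eq:gain}, and then using $|P|\ge kn$ and Lemma~\ref{lem:lower}, we get
\[
\soc(a)-\soc(b)\le n\bigl(x+(1-k)y\bigr)\le\lambda n\bigl((1-k)x+ky\bigr)\le2\lambda\soc(b).
\]
The claimed bound is $1+2\lambda$.
\end{proof}

The two terms of the maximum coincide when $k=(1-k)^2$, which gives the best threshold.

\begin{corollary}
With $k=\frac{3-\sqrt5}{2}$, every winner has distortion at most $2+\sqrt5$.
\end{corollary}

\subsection{Fallback Bargaining Rules}

The same argument applies to the following rules of \citet{BK01}.

\begin{definition}
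Let $q\in\{1,\dots,n\}$, and let $r$ be least such that some candidate is among the first $r$ choices of at least $q$ voters. The winners of \emph{$q$-approval fallback bargaining} are all such candidates.
\end{definition}

Here the set $Q$ is large enough on its own, so the case distinction of Lemma~\ref{lem:lower} disappears. We take the rank cutoffs that define $P$ and $Q$ from \citet{FP26}.

\begin{theorem}\label{thm:fallback}
With $n$ voters, all winners of $q$-approval fallback bargaining have distortion at most $\max\bigl(\frac{2n-q}{q},\frac{3n-q-1}{n-q+1}\bigr)$.
\end{theorem}
\begin{proof}
Fix a winner $a$, a candidate $b$, and a consistent $d$. Let $P=\{i:\rank(i,a)\le r\}$ and $Q=\{i:\rank(i,b)\ge r\}$. Then $|P|\ge q$, and $|Q|\ge n-q+1$ by the minimality of $r$. Define $v,x,y,F,L$ from this $P$ as in Section~\ref{sec:upper}, so that \eqref{eq:gain} holds.

At most $r-1$ candidates lie outside $L$. Hence each $i\in Q$ has some $c\in L$ among her first $r$ choices. This candidate satisfies $c\succsim_i b$, and \eqref{eq:far} gives $Q\subseteq F$. Moreover, $a\succsim_i b$ for all $i\in P\cap Q$. So \eqref{eq:point} holds by the same proof, and summing it yields
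\[
2\soc(b)\ge(n-q+1)x+qy .
\]
Since $|P|+|Q|>n$, there is a voter in $P\cap Q$. For her, the bound $x$ in \eqref{eq:gain} can be replaced by $0$. Summing over all voters gives
\[
\soc(a)-\soc(b)\le(n-1)x+(n-q)y .
\]
Comparing coefficients, the distortion is at most $1+2\max\bigl(\frac{n-q}{q},\frac{n-1}{n-q+1}\bigr)$, as claimed.
\end{proof}

If $q-1\le kn\le q$, this is at most $\max\bigl(\frac{2-k}{k},\frac{3-k}{1-k}\bigr)$, the bound of \citet[Theorem~3]{FP26}. Taking $k=\frac12$ recovers their bound of $5$ for the majoritarian compromise ($q=\lceil n/2\rceil$) and for Bucklin's rule ($q=\lfloor n/2\rfloor+1$). Their Theorem~5 states that for $n\ge3$ and $1\le q\le n-1$, the distortion with $n$ voters is at least $\max\bigl(\frac{2n-q}{q},\frac{3n-q-1}{n-q+1}\bigr)$. Theorem~\ref{thm:fallback} therefore gives the exact value throughout this range.

\subsection{Distortion Lower Bounds}

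For completeness, we verify that Theorem~\ref{thm:main} is tight. The instances are minor variants of those of Frank and Peters. They have $y=0$ and $x=0$, respectively, one for each coefficient in our comparison.

\begin{theorem}[{\citealp[Theorem~4]{FP26}}]
For each $k\in(0,1)$, the distortion of $k$-plurality approval is at least $\max\bigl(\frac{2-k}{k},\frac{3-k}{1-k}\bigr)$.
\end{theorem}
\begin{proof}
Let $n$ be large and $q=\lceil kn\rceil$. Take a star with center $b$, leaves $a,c_1,\dots,c_{n-q+2}$, and edges of length $2$. Place $q-2$ voters at $b$, with rankings that begin $b\succ a$. For each $j$, place one voter halfway between $b$ and $c_j$, with a ranking that begins $c_j\succ b\succ a$. The candidates that any voter ranks above $a$ have total plurality score at most $q-1<kn$. So everybody approves $a$, and $a$ wins. The ratio $\soc(a)/\soc(b)=1+\frac{2n}{n-q+2}$ tends to $\frac{3-k}{1-k}$.

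The other term matters only if $k<\frac12$, so we may assume $n-q\ge q$. On the real line, put $a$ at $0$ and $c_1,\dots,c_{n-q}$ at $2$. Place $q$ voters at $1$ who rank $a$ first. Place $n-q$ voters at $2$ who rank the $c_j$ in the $n-q$ cyclic shifts of one order and rank $a$ last. The first group approves only $a$, and each voter in the second approves her first $q$ choices. Thus every candidate gets $q$ approvals, and $a$ wins. The ratio $\soc(a)/\soc(c_1)=\frac{2n-q}{q}$ tends to $\frac{2-k}{k}$.
\end{proof}

\section{Robustness to Noise}

Suppose now that the poll is an arbitrary probability distribution $\pi$ on $C$, and that $A_i$ is the shortest prefix with $\pi(A_i)\ge k$. Our proof uses the accuracy of the poll only once, in the bound on $|F|$.

\begin{theorem}[{\citealp[Theorem~7]{FP26}}]\label{thm:noise}
Let $0\le\varepsilon<1-k$, and suppose that $|\pi(S)-\plu(S)/n|\le\varepsilon$ for every prefix $S$ of every voter. Then all winners have distortion at most $\max\bigl(\frac{2-k}{k},\frac{3-k-\varepsilon}{1-k-\varepsilon}\bigr)$.
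\end{theorem}
\begin{proof}
For any poll, the arguments of Section~\ref{sec:upper} with $n\pi$ in place of $\plu$ give Lemma~\ref{lem:size}, the inequality $\pi(C\setminus L)<k$, and $Q\subseteq F$. As $C\setminus L$ is a prefix, the hypothesis and \eqref{eq:far} give $|F|\ge\plu(L)\ge(1-k-\varepsilon)n$. With this bound on $|F|$, both cases of Lemma~\ref{lem:lower} yield $2\soc(b)\ge n\bigl((1-k-\varepsilon)x+ky\bigr)$. Conclude as in Theorem~\ref{thm:main}, with $\lambda=\max\bigl(\frac{1-k}{k},\frac1{1-k-\varepsilon}\bigr)$.
\end{proof}

Next, let $\pi$ be the distribution of favorites in a uniformly random set of $s\le n$ voters. \citet[Theorem~8]{FP26} show that $s\ge\ln(2nm/\delta)/(2\varepsilon^2)$ suffices for the above bound to hold with probability $1-\delta$, for all consistent metrics at once. If we ask for the bound only in the true metric, then $n$ and $m$ drop out.

\begin{theorem}\label{thm:sample}
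Fix a consistent $d$ before sampling. Let $0<\varepsilon<1-k$, $\delta\in(0,1)$, and $s\ge\ln(1/\delta)/(2\varepsilon^2)$. With probability at least $1-\delta$, every winner $a$ satisfies
\[
\soc(a)\le\max\Bigl(\frac{2-k}{k},\frac{3-k-\varepsilon}{1-k-\varepsilon}\Bigr)\min_{b\in C}\soc(b).
\]
\end{theorem}
\begin{proof}
Fix an optimal $b$. The sets $\{i:2d(i,b)\ge t\}$, for $t\ge0$, form a chain that does not depend on the sample. Let $T$ be the largest of them with fewer than $(1-k-\varepsilon)n$ members (possibly $T=\emptyset$). By Hoeffding's inequality for sampling without replacement \citep[Theorems~1 and~4]{Hoe63}, the fraction of the sample lying in $T$ exceeds $|T|/n$ by $\varepsilon$ or more with probability at most $e^{-2\varepsilon^2s}\le\delta$.

Suppose that this does not happen, so less than a $1-k$ fraction of the sample lies in $T$. Take any winner $a$. Since $\pi(L)>1-k$, inequality \eqref{eq:far} puts more than a $1-k$ fraction of the sample in $F$. Hence $F\not\subseteq T$. As $F$ belongs to the chain, $|F|\ge(1-k-\varepsilon)n$, and the proof of Theorem~\ref{thm:noise} applies.
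\end{proof}

\section{Conclusion and Open Questions}

We derived the distortion of $k$-plurality approval from two linear inequalities in $x$ and $y$, both determined by a single voter. The same inequalities, slightly adjusted, handle fallback bargaining and inaccurate polls.

Frank and Peters conjecture that, for a sampled poll of any size, the expected social cost of the winner obeys the bound of Theorem~\ref{thm:main} without any loss. We have not proved this. It would also be interesting to know whether the extremal voter remains useful when some voters deviate from the protocol, since a single such voter can then make $x$ large.

\begin{thebibliography}{99}

\bibitem[Anshelevich et~al.(2018)]{ABE18}
E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron.
Approximating optimal social choice under metric preferences.
\emph{Artificial Intelligence}, 264:27--51, 2018.

\bibitem[Brams and Kilgour(2001)]{BK01}
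S.~J. Brams and D.~M. Kilgour.
Fallback bargaining.
\emph{Group Decision and Negotiation}, 10(4):287--316, 2001.

\bibitem[Charikar and Ramakrishnan(2022)]{CR22}
M.~Charikar and P.~Ramakrishnan.
Metric distortion bounds for randomized social choice.
In \emph{Proceedings of SODA}, 2022.

\bibitem[Chen et~al.(2026)]{CCW26}
G.~Chen, Y.~Cheng, and A.~Wang.
Tree plurality veto: Voting in few rounds with efficient communication and low metric distortion.
arXiv:2610.24456, 2026.

\bibitem[Frank and Peters(2026)]{FP26}
F.~Frank and J.~Peters.
A constant metric distortion protocol for approval voting given plurality polls.
arXiv:2608.28340, 2026.

\bibitem[Gkatzelis et~al.(2020)]{GHS20}
V.~Gkatzelis, D.~Halpern, and N.~Shah.
Resolving the optimal metric distortion conjecture.
In \emph{Proceedings of FOCS}, pages 1427--1438, 2020.

\bibitem[Hoeffding(1963)]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
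\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[Kempe(2020)]{Kem20}
D.~Kempe.
An analysis framework for metric voting based on LP duality.
In \emph{Proceedings of AAAI}, 2020. arXiv:1911.07162.

\bibitem[Kizilkaya and Kempe(2022)]{KK22}
F.~E. Kizilkaya and D.~Kempe.
Plurality veto: A simple voting rule achieving optimal metric distortion.
In \emph{Proceedings of IJCAI}, pages 349--355, 2022.

\bibitem[Munagala and Wang(2019)]{MW19}
K.~Munagala and K.~Wang.
Improved metric distortion for deterministic social choice rules.
In \emph{Proceedings of EC}, 2019. arXiv:1905.01401.

\bibitem[Pierczy\'nski and Skowron(2019)]{PS19}
G.~Pierczy\'nski and P.~Skowron.
Approval-based elections and distortion of voting rules.
In \emph{Proceedings of IJCAI}, 2019. arXiv:1901.06709.

\bibitem[Procaccia and Rosenschein(2006)]{PR06}
A.~D. Procaccia and J.~S. Rosenschein.
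The distortion of cardinal preferences in voting.
In \emph{Proceedings of the Workshop on Cooperative Information Agents}, 2006.

\end{thebibliography}

\end{document}
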